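\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\bt}{\mathbb T}
\newcommand{\bs}{\mathbb S}
\newcommand{\Einf}{\mathbb E_{\infty}}
\newcommand{\X}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\colim}{colim}

\title[The bifiltration on $THH$ and complex cobordism]
{The bifiltration on topological Hochschild homology and complex cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morin has shown that the motivic filtration on $THH$, $TC^-$ and $TP$ of a
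quasi-lci ring with bounded torsion refines to a multiplicative bifiltration,
whose graded pieces are derived Hodge and de Rham cohomology with coefficients
in $\bz/j$. We give a short proof of this theorem. It rests on a single
cosimplicial ring spectrum, the \v Cech nerve of $THH(\bz)\to THH(\bz/MU)$,
whose homotopy groups lie in even degrees and are free of finite rank. The
coefficients $\bz/j$ come from the fact that $THH(\bz)$ is the fiber of a map
between two even modules.
\end{abstract}

\maketitle

\section{Introduction}

Consider a proper regular arithmetic scheme $\X$ and an integer $n$. The
formula for $\zeta^*(\X,n)$ conjectured by Flach and Morin \cite{FM18,FM21}
involves Weil-\'etale cohomology, the truncated derived de Rham complex
$L\Omega^{<n}_{\X/\bz}$, and a product of powers of the factorials $(n-1-i)!$.
Morin \cite{Morin} found that these factorials are absorbed when
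$L\Omega^{<n}_{\X/\bz}$ is replaced by an analogue over the sphere spectrum
$\bs$, built from topological Hochschild homology. This is a consequence of his
main result \cite[Theorem 1.2]{Morin}, which measures the difference between the
two complexes. The purpose of this paper is to give a simpler proof of that
result.

\subsection{The motivic filtration and the bifiltration}

Rings are commutative. A ring $A$ is \emph{quasi-lci} if the Tor-amplitude of
$L_{A/\bz}$ lies in cohomological degrees $[-1,0]$. It has \emph{bounded torsion}
if, for each prime $p$, some power of $p$ kills $A[p^\infty]$. Throughout,
$(T?,H?)$ stands for one of the three pairs
\[(THH,HH),\qquad (TC^-,HC^-),\qquad (TP,HP),\]
where Hochschild homology is taken over $\bz$. We write $\Fil^*H?(A)$ for the HKR
filtration in the first case and for Antieau's filtration \cite{Antieau} in the
other two, and $\Fil^*_{BMS}$ for the filtrations of Bhatt, Morrow and Scholze
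\cite{BMS}.

\begin{defn}[{\cite[Definition 1.1]{Morin}}]\label{defF}
For a quasi-lci ring $A$ with bounded torsion, the motivic filtration
$F^*T?(A)$ is the following fiber product of complete multiplicative filtrations:
\[\xymatrix{
F^*T?(A)\ar[r]\ar[d]&\Fil^*H?(A)\ar[d]\\
\prod_p\Fil^*_{BMS}T?(A^\wedge_p,\bz_p)\ar[r]&
\prod_p\Fil^*_{BMS}H?(A^\wedge_p,\bz_p).}\]
\end{defn}

The two maps to the lower right corner are constructed in Sections \ref{secBMS}
and \ref{secmor}. Let $L\widehat\Omega^{\geq *}_{A/\bz}$ be the Hodge filtration
on the Hodge completed derived de Rham complex $L\widehat\Omega_{A/\bz}$, with
quotients $L\Omega^{<*}_{A/\bz}$. Put $\epsilon_0=0$ and $\epsilon_j=1$ for
$j\geq1$, and note that $\bz/0=\bz$.

\begin{thm}[Morin]\label{main}
(cf.\ Section \ref{secglobal}). Let $A$ be a quasi-lci ring with bounded torsion.
Then $T?(A)$ carries a bifiltration $\cZ^*F^*T?(A)$, indexed by
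$\bn^{\mathrm{op}}\times\bz^{\mathrm{op}}$, which is functorial in $A$,
multiplicative, bicomplete and biexhaustive, and which is equivariant for the
circle action in the case of $THH$. It comes with natural equivalences
$\cZ^0F^*T?(A)\simeq F^*T?(A)$ and
\begin{equation}\label{maineq}
\gr^j_\cZ F^*T?(A)\simeq \Fil^{*-j}H?(A)\otimes^L_\bz\bz/j\,[2j-\epsilon_j]
\qquad (j\geq0),
\end{equation}
and with a multiplicative map $\cZ^*F^*TC^-(A)\to\cZ^*F^*TP(A)$. If
$\cZ^*F^*\Sigma^2TC^+(A)$ denotes the cofiber of this map, then for all $j\geq0$
and $n\in\bz$ there are natural equivalences
\begin{align*}
\gr^j_\cZ\gr^n_FTHH(A)&\simeq
 L\Lambda^{n-j}L_{A/\bz}\otimes^L_\bz\bz/j\,[n+j-\epsilon_j],\\
\gr^j_\cZ\gr^n_FTP(A)&\simeq
 L\widehat\Omega_{A/\bz}\otimes^L_\bz\bz/j\,[2n-\epsilon_j],\\
\gr^j_\cZ\gr^n_FTC^-(A)&\simeq
 L\widehat\Omega^{\geq n-j}_{A/\bz}\otimes^L_\bz\bz/j\,[2n-\epsilon_j],\\
\gr^j_\cZ\gr^n_F\Sigma^2TC^+(A)&\simeq
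 L\Omega^{<n-j}_{A/\bz}\otimes^L_\bz\bz/j\,[2n-\epsilon_j].
\end{align*}
\end{thm}

The factorials can be seen in the last line, where $L\Lambda^iL_{A/\bz}$ occurs
with each of the finite coefficient groups $\bz/1,\dots,\bz/(n-1-i)$. See
\cite[Section 5]{Morin} for the consequences for Zeta-values.

\subsection{The proof and its relation to earlier work}

Let $E^\bullet$ be the \v Cech nerve of $THH(\bz)\to THH(\bz/MU)$. For a
quasiregular semiperfectoid ring $S$, the bifiltration on $TP(S,\bz_p)$ is
\[(j,n)\longmapsto\Tot\,\tau_{\geq2n}\Big(\big(THH(S,\bz_p)\otimes_{THH(\bz)}
\tau_{\geq2j}E^\bullet\big)^{t\bt}\Big),\]
and likewise for $THH$ and $TC^-$. The general case follows by descent and
gluing.

The idea of combining two Whitehead towers over an even resolution of the base
is Morin's, and so is the gluing. His resolution comes from a quasiregular
semiperfectoid cover of $\bz_p$, and most of the work in \cite[Section 4]{Morin}
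goes into two problems. We avoid both.

The first problem is to compute the cohomology of the resolution, which is where
$\bz/j$ has to appear. B\"okstedt's calculation of $\pi_*THH(\bz)$ only gives the
abutment of the descent spectral sequence. For this reason
\cite[Section 4.1]{Morin} constructs the filtration on $\gr^n_{BMS}THH$ a second
time, by a different method, for flat algebras. We observe instead that both
$\bz$ and the cofiber of $THH(\bz)\to\bz$ are even $THH(\bz)$-modules, and that
even modules have no higher cohomology. One short exact sequence then gives the
answer (Proposition \ref{coeff}).

The second problem is that the homotopy groups of Morin's resolution have
infinite rank. One then needs completed tensor products and $p$-complete
flatness. Worse, these groups cannot be pulled out of the Tate construction, so
that an extra completion appears and has to be removed after descent
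\cite[4.4--4.10]{Morin}. The groups $\pi_{2j}E^k$ are free of finite rank, so they
can be pulled out of any additive functor. Moreover the same $E^\bullet$ serves
for all primes, and there is no choice of cover to be eliminated.

Descent along $THH(-)\to THH(-/MU)$ is a known technique, used by Hahn and Wilson
\cite[Section 6.1]{HW}, by Lee \cite{Lee}, and by Hahn, Raksit and Wilson
\cite{HRW}. See \cite{KN,LW} for the analogue over $\bs[z]$. Our Lemma \ref{lemE}
is a standard calculation, and Lemma \ref{descent} is an elementary form of the
evenly faithfully flat descent of \cite{HRW}. Wagner \cite[Section 3]{Wagner}
makes a related comparison between even and HKR filtrations. The filtration $F^*$
has also been constructed by Bhatt and Lurie \cite[Section 6.4]{BL}, and it is
identified with the even filtration in \cite{HRW}.

No result of these papers, or of \cite{Morin}, is used below. Our inputs are
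stated in Section \ref{secnot}. They are those of Morin's proof, together with the
homotopy and homology of $MU$. On the way to Theorem \ref{main}, Morin also
obtains a $p$-adic variant over other base rings \cite[Theorem 1.3]{Morin}, which
we neither need nor reprove.

\section{Notations}\label{secnot}

\subsection{Filtrations}

A filtration $X^*$ in a stable $\infty$-category is a functor on
$\bz^{\mathrm{op}}$, and $\gr^nX=X^n/X^{n+1}$. It is \emph{complete} if
$\lim X^*=0$, \emph{exhaustive} on $X$ if $\colim X^*\simeq X$,
\emph{$\bn^{\mathrm{op}}$-indexed} if it is constant in degrees $\leq0$, and
\emph{multiplicative} if it is an $\Einf$-algebra for Day convolution. A
bifiltration $X^{j,n}$ is a filtration, with index $j$, of filtrations. It is
\emph{bicomplete} if it is complete in each variable. When it is
$\bn^{\mathrm{op}}$-indexed in $j$, it is \emph{biexhaustive} on $X$ if $X^{0,*}$
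is exhaustive on $X$. We let $\iota Y$ be the filtration equal to $Y$ for $j\leq0$
and to $0$ for $j>0$. The functors $\iota$ and $\tau_{\geq2*}$ are lax symmetric
monoidal. We write $\Tot$ for the homotopy limit of a cosimplicial object.

A spectrum is \emph{even} if its odd homotopy groups vanish. We call it
\emph{free even} if, in addition, each homotopy group is a free abelian group of
finite rank. A cofiber sequence of even spectra is short exact on homotopy groups,
so it remains a cofiber sequence after applying $\tau_{\geq2n}$.

\subsection{Topological Hochschild homology}

Let $\bt$ be the circle group. According to the pair $(T?,H?)$, let $\Phi$ be the
identity functor of spectra with $\bt$-action, or $(-)^{h\bt}$, or $(-)^{t\bt}$.
Thus $T?=\Phi\circ THH$ and $H?=\Phi\circ HH$. We put
\[\Phi^n:=\tau_{\geq2n}\circ\Phi.\]
The functor $\Phi$ is exact. It is lax symmetric monoidal, and so is the
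transformation $(-)^{h\bt}\to(-)^{t\bt}$ \cite[Corollary I.4.3]{NS}.

\begin{lem}\label{lemPhi}
On connective spectra with $\bt$-action, $\Phi$ preserves evenness and commutes
with $p$-completion. If the connectivity of a tower $(M_j)$ tends to infinity,
then $\lim_j\Phi(M_j)=0$ and $\lim_j\Phi^n(M_j)=0$ for all $n$.
\end{lem}

\begin{proof}
By the fiber sequence $M^{h\bt}\to M^{t\bt}\to\Sigma^2M_{h\bt}$, the assertions
on $\Phi$ reduce to fixed points and orbits. If $M$ is even, the skeleta of
$B\bt=\mathbb{CP}^\infty$ exhibit $M_{h\bt}$ as a sequential colimit of even
spectra, and $M^{h\bt}$ as the limit of a tower of even spectra which is
surjective on homotopy. Both functors preserve mod $p$ equivalences. They also
preserve $p$-completeness, since $M^{h\bt}$ is a limit and each $\pi_iM_{h\bt}$ is
computed on a finite skeleton. Fixed points commute with limits and orbits
preserve connectivity, whence $\lim_j\Phi(M_j)=0$. By the Milnor sequence, this
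says that $\lim$ and $\lim^1$ vanish on each tower $\pi_i\Phi(M_j)$. That
condition is inherited by $\Phi^n(M_j)$.
\end{proof}

We set $\Theta:=THH(\bz)$. By B\"okstedt's theorem \cite{Bok,LM},
\begin{equation}\label{bok}
\pi_0\Theta=\bz,\qquad\pi_{2j-1}\Theta\simeq\bz/j,\qquad\pi_{2j}\Theta=0
\qquad(j\geq1).
\end{equation}
We fix these isomorphisms once and for all. The equivalences of Theorem
\ref{main} depend on no other choice.

By a \emph{module} we mean a connective $\Theta$-module in spectra with
$\bt$-action. For a module $M$ we put $\overline M:=M\otimes_\Theta\bz$. Since
$B\bt$ is simply connected, a module concentrated in degree $0$ is just an abelian
group $P$, with trivial $\bt$-action and with $\Theta$ acting through $\bz$. Hence
$M\otimes_\Theta P\simeq\overline M\otimes^L_\bz P$, naturally in $M$ and $P$.

We write $T?(A,\bz_p)$ and $H?(A,\bz_p)$ for the $p$-completions. The map
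$A\to A^\wedge_p$ to the derived $p$-completion is an equivalence mod $p$. By the
cyclic bar construction it induces equivalences on $T?(-,\bz_p)$ and
$H?(-,\bz_p)$, and by base change it induces one on
$(L\Lambda^iL_{-/\bz})^\wedge_p$. By \cite[Lemma 2.5]{BMS},
\begin{equation}\label{bc}
\overline{THH(A)}\simeq HH(A),\qquad\overline{THH(A,\bz_p)}\simeq HH(A,\bz_p).
\end{equation}

For an $\Einf$-ring $R$ mapping to $\bz$ we have
$THH(\bz/R)=\Theta\otimes_{THH(R)}R$. We will take for $R$ the complex cobordism
spectrum $MU$, or $MU\otimes_\bs\bz$. In both cases $\pi_*R$ is a polynomial ring
$\bz[x_1,x_2,\dots]$ with $|x_i|=2i$ \cite[Part II]{Adams}, and $R\to\bz$ is the
truncation map.

\subsection{The filtrations on Hochschild homology}

For any ring $A$, the filtration $\Fil^*H?(A)$ is functorial, $\bz$-linear,
multiplicative and complete, and it is $\bt$-equivariant in the case of $HH$. It
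is exhaustive if $A$ is quasi-lci. For $HH$, $HC^-$ and $HP$, its $n$-th graded
piece is respectively
\begin{equation}\label{grH}
L\Lambda^nL_{A/\bz}[n],\qquad L\widehat\Omega^{\geq n}_{A/\bz}[2n],\qquad
L\widehat\Omega_{A/\bz}[2n].
\end{equation}
The multiplicative map $\Fil^*HC^-(A)\to\Fil^*HP(A)$ induces the evident map on
graded pieces. See \cite[Section 2.2]{BMS} and
\cite[Theorem 1.1 and Section 4]{Antieau}.

The functors $L\Lambda^iL_{-/\bz}$, $H?$ and $T?$ satisfy faithfully flat descent
\cite[Section 3]{BMS}. By completeness, so does $\Fil^*H?$.

\subsection{The BMS filtrations}\label{secBMS}

A $p$-complete ring $B$ is \emph{quasisyntomic} if it has bounded
$p^\infty$-torsion and $L_{B/\bz_p}\otimes^L_BB/p$ has Tor-amplitude in $[-1,0]$
over $B/p$. A quasisyntomic quotient $S$ of a perfectoid ring is called
\emph{quasiregular semiperfectoid}. For such $S$, the complex
$(L\Lambda^iL_{S/\bz})^\wedge_p$ is concentrated in homological degree $i$, and
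\begin{equation}\label{even}
HH(S,\bz_p)\text{ and }THH(S,\bz_p)\text{ are even}
\end{equation}
\cite[Lemma 5.14 and Theorem 7.1]{BMS}. The BMS filtrations are obtained from
$\tau_{\geq2*}$ by descent \cite[Proposition 4.31]{BMS}. That is, if $S^\bullet$
is the \v Cech nerve of a quasisyntomic cover of $B$ by a quasiregular
semiperfectoid ring, then
\begin{equation}\label{defBMS}
\Fil^*_{BMS}T?(B,\bz_p)\simeq\Tot\,\Phi^*(THH(S^\bullet,\bz_p)),
\end{equation}
and likewise for $H?$ and $HH$. The map $THH\to HH$ induces the lower horizontal
map of Definition \ref{defF}.

We use a functorial cover, as in \cite[Lemma 4.28]{BMS}. Let $A$ be quasi-lci
with bounded torsion. Then $A^\wedge_p$ is discrete. It is quasisyntomic, because
$A\to A^\wedge_p$ is an equivalence after $\otimes^L_\bz\bz/p^\nu$ for all $\nu$.
Let $A_p^\bullet$ be the \v Cech nerve of
\[A\longrightarrow
A\otimes_{\bz[y_a:\,a\in A]}\bz[y_a^{1/p^\infty}:a\in A],\qquad y_a\mapsto a,\]
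and let $S_p^\bullet$ be its $p$-completion. Each $A_p^k$ is free and faithfully
flat over $A$, and $L_{A^k_p/A}$ has Tor-amplitude in $[-1,0]$. So $A^k_p$ is again
quasi-lci with bounded torsion. It is generated by compatible systems of
$p$-power roots, including one for $p$, so $S^k_p$ is a quotient of a perfectoid
ring. Thus (\ref{defBMS}) applies to $B=A^\wedge_p$ and $S^\bullet=S_p^\bullet$.

\section{The motivic filtration}

In this section $A$ is quasi-lci with bounded torsion. We establish the two
properties of Definition \ref{defF} that we need; compare
\cite[Section 3]{Morin}.

\subsection{Morphisms of filtrations}\label{secmor}

The right vertical map of Definition \ref{defF} is $p$-completion, followed by the
equivalence below.

\begin{prop}\label{compare}
There is a natural equivalence of $\bz$-linear multiplicative filtrations
$(\Fil^*H?(A))^\wedge_p\simeq\Fil^*_{BMS}H?(A^\wedge_p,\bz_p)$.
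\end{prop}

\begin{proof}
Put $X^*=(\Fil^*H?(A^k_p))^\wedge_p$ and $X=\colim X^*$. The complexes
$(L\Lambda^iL_{A^k_p/\bz})^\wedge_p[-i]$ are discrete. By (\ref{grH}) and the Hodge
filtration, $\gr^nX$ is therefore concentrated in degree $2n$. As $X^*$ is
complete, we get $X^*\simeq\tau_{\geq2*}X$. In particular $X$ is $p$-complete,
since this is a condition on homotopy groups. The map $X\to H?(S^k_p,\bz_p)$ is
an equivalence mod $p$, because $\Fil^*H?(A^k_p)$ is exhaustive. So it is an
equivalence.

Hence the canonical map $X^*\to H?(S^k_p,\bz_p)$ lifts uniquely to
$\tau_{\geq2*}H?(S^k_p,\bz_p)$, and the lift is an equivalence. Now apply $\Tot$,
faithfully flat descent and (\ref{defBMS}).
\end{proof}

\subsection{Exhaustiveness}

\begin{prop}\label{exhaustive}
$F^*T?(A)$ is an exhaustive filtration on $T?(A)$.
\end{prop}

\begin{proof}
By descent and (\ref{defBMS}), the spectrum
$\prod_pT?(A^\wedge_p,\bz_p)/\Fil^n_{BMS}$ is a limit of spectra concentrated in
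degrees $<2n$. So its colimit for $n\to-\infty$ is zero. The same holds for $H?$.
It follows that $\colim F^*T?(A)$ is the fiber product of
\[\textstyle\prod_pT?(A)^\wedge_p\longrightarrow\prod_pH?(A)^\wedge_p
\longleftarrow H?(A).\]
It remains to show that the fiber $Y$ of $T?(A)\to H?(A)$ is profinitely complete,
meaning that $Y\simeq\prod_pY^\wedge_p$. By (\ref{bc}) and Lemma \ref{lemPhi},
\[Y\simeq\Phi\big(THH(A)\otimes_\Theta\tau_{\geq1}\Theta\big)\simeq
\lim_m\Phi\big(THH(A)\otimes_\Theta\tau_{[1,m]}\Theta\big).\]
By (\ref{bok}), each term of this limit is a finite extension of shifts of spectra
$H?(A)\otimes^L_\bz\bz/j$ with $j\geq1$. These are profinitely complete, and
profinite completion is exact and commutes with limits.
\end{proof}

\section{The bifiltration $\cZ^*F^*$}

\subsection{An even resolution of $THH(\bz)$}

Consider the $\bt$-equivariant $\Einf$-$\Theta$-algebra $E:=THH(\bz/MU)$ and its
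\v Cech nerve $E^\bullet$, with terms $E^k=E^{\otimes_\Theta(k+1)}$.

\begin{lem}\label{parity}
Let $M$ and $N$ be modules such that $\overline M$ and $N$ are even. If one of
$\overline M$ and $N$ is free even, then $M\otimes_\Theta N$ is even. If both are,
then $M\otimes_\Theta N$ is free even.
\end{lem}

\begin{proof}
The $j$-th step of the filtration $M\otimes_\Theta\tau_{\geq2*}N$ is
$2j$-connective. Its $j$-th graded piece is
$\overline M\otimes^L_\bz\pi_{2j}N[2j]$, whose homotopy groups are
$\pi_{*-2j}\overline M\otimes_\bz\pi_{2j}N$.
\end{proof}

\begin{lem}\label{lemE}
The spectra $\overline E$ and $E^k$, for $k\geq0$, are free even, with
$\pi_0=\bz$.
\end{lem}

\begin{proof}
By Lemma \ref{parity} and induction on $k$, it suffices to treat $E$ and
$\overline E$. Since $THH$ preserves tensor products,
\[\overline E=THH(\bz/MU)\otimes_\Theta THH(\bz/\bz)\simeq
THH(\bz/MU\otimes_\bs\bz).\]
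So both spectra have the form $THH(\bz/R)\simeq\bz\otimes_B\bz$, where
$B=\bz\otimes_R\bz$ and $\pi_*R=\bz[x_1,x_2,\dots]$ with $|x_i|=2i$.

As the $x_i$ form a regular sequence, multiplication gives an equivalence from
the tensor product of the $R$-modules $R/x_i$ to $\bz$. After base change to
$\bz$, it gives an equivalence $\bigotimes_i(\bz\oplus\bz[2i+1])\simeq B$. Thus
$\pi_*B$ has a basis consisting of the square-free monomials in classes $e_i$ of
degree $2i+1$. Being graded commutative and torsion free, $\pi_*B$ is the exterior
algebra on the $e_i$. Therefore $\mathrm{Tor}^{\pi_*B}(\bz,\bz)$ is a divided power
algebra on classes of total degree $2i+2$, for $i\geq1$. It lies in even total
degrees, and it is free of finite rank in each. So the Tor spectral sequence
\cite[Proposition 7.2.1.19]{HA} for $\bz\otimes_B\bz$ degenerates and gives the
result.
\end{proof}

\begin{lem}\label{descent}
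Let $M$ be an even module. Then each $M\otimes_\Theta E^k$ is even. If $h$ is a
functor from even modules to abelian groups which takes cofiber sequences of even
modules to short exact sequences, then
\[h(M)\stackrel{\sim}{\longrightarrow}\Tot\,h(M\otimes_\Theta E^\bullet).\]
\end{lem}

\begin{proof}
Let $C$ be the cofiber of $\Theta\to E$. By Lemma \ref{lemE}, both $\overline E$
and $\overline C=\overline E/\bz$ are free even. So tensoring with $E$ or with $C$
preserves even modules, by Lemma \ref{parity}. Let $K(M)$ be the augmented cochain
complex
\[0\to h(M)\to h(M\otimes_\Theta E^0)\to h(M\otimes_\Theta E^1)\to\cdots,\]
with $h(M)$ in degree $-1$. We have an exact sequence of complexes
\[0\to K(M)\to K(M\otimes_\Theta E)\to K(M\otimes_\Theta C)\to0.\]
The middle complex is acyclic, because the multiplication of $E$ splits the
augmented cosimplicial module $E\to E\otimes_\Theta E^\bullet$. Hence
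$H^sK(M)\simeq H^{s-1}K(M\otimes_\Theta C)$. By induction on $s$, starting from
$s=-2$, we get $H^sK(M)=0$ for every even $M$.
\end{proof}

\begin{prop}\label{coeff}
For $j\geq0$ and $X\in D(\bz)$ there is an equivalence, natural in $X$,
\[\Tot(X\otimes_\bz\pi_{2j}E^\bullet)\simeq X\otimes^L_\bz\bz/j\,[-\epsilon_j].\]
\end{prop}

\begin{proof}
Let $N$ be the cofiber of $\Theta\to\bz$. By (\ref{bok}) it is an even module, with
$\pi_0N=0$ and $\pi_{2j}N=\bz/j$ for $j\geq1$. By Lemmas \ref{lemE} and
\ref{descent}, all terms of the cofiber sequence
$E^\bullet\to\bz\otimes_\Theta E^\bullet\to N\otimes_\Theta E^\bullet$ are even. We
obtain an exact sequence
\[0\to\pi_{2j}E^\bullet\to\pi_{2j}(\bz\otimes_\Theta E^\bullet)\to
\pi_{2j}(N\otimes_\Theta E^\bullet)\to0.\]
Lemma \ref{descent}, applied to $h=\pi_{2j}$ and to the even modules $\bz$ and $N$,
yields
\[\Tot\,\pi_{2j}E^\bullet\simeq\mathrm{Fib}(\pi_{2j}\bz\to\pi_{2j}N)\simeq
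\bz/j\,[-\epsilon_j].\]
This is the case $X=\bz$.

In general, let $Q\in D(\bz)$ be the colimit of the simplicial abelian group
$\mathrm{Hom}(\pi_{2j}E^\bullet,\bz)$. Since each $\pi_{2j}E^k$ is free of finite
rank, the homology groups of $Q$ are finitely generated, and
$\Tot(X\otimes_\bz\pi_{2j}E^\bullet)\simeq R\mathrm{Hom}(Q,X)$. We have just seen
that $R\mathrm{Hom}(Q,\bz)$ is bounded, so $Q$ is perfect by the universal
coefficient theorem. Thus
$R\mathrm{Hom}(Q,X)\simeq X\otimes^L_\bz R\mathrm{Hom}(Q,\bz)$.
\end{proof}

\subsection{The bifiltration for even modules}

\begin{defn}
For a module $M$ and $j,n\in\bz$, we set
\[G^{j,n}(M):=\Tot\,\Phi^n\big(M\otimes_\Theta\tau_{\geq2j}E^\bullet\big).\]
We write $\gr^j_\cZ$ for the graded pieces in the first variable.
\end{defn}

Since $\tau_{\geq2*}E^\bullet$ is a cosimplicial multiplicative filtration of
modules, and $\Phi^*$ is lax symmetric monoidal, the functor $G^{*,*}$ is lax
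symmetric monoidal. So it takes $\Einf$-algebras to multiplicative bifiltrations.
The unit and the truncation $E^\bullet\to\pi_0E^\bullet=\bz$ give multiplicative
maps $\iota\Theta\to\tau_{\geq2*}E^\bullet\to\iota\bz$. These induce lax symmetric
monoidal transformations
\[\iota\Phi^*(M)\stackrel{u}{\longrightarrow}G^{*,*}(M)
\stackrel{v}{\longrightarrow}\iota\Phi^*(\overline M),\]
whose composite is induced by $M\to\overline M$.

\begin{prop}\label{local}
Let $M$ be a module such that $M$ and $\overline M$ are even.
\begin{enumerate}
\item $G^{*,*}(M)$ is bicomplete, and $\bn^{\mathrm{op}}$-indexed in the first
variable.
\item The map $u$ induces an equivalence $\Phi^*(M)\simeq G^{0,*}(M)$.
\item For $j\geq0$ there is a natural equivalence of filtrations
\[\gr^j_\cZ G^{*,*}(M)\simeq
\Phi^{*-j}(\overline M)\otimes^L_\bz\bz/j\,[2j-\epsilon_j],\]
which is induced by $v$ when $j=0$.
\end{enumerate}
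\end{prop}

\begin{proof}
(1) Before applying $\Tot$, completeness in $n$ is clear. Completeness in $j$
follows from Lemma \ref{lemPhi}, as $M\otimes_\Theta\tau_{\geq2j}E^k$ is
$2j$-connective. Both are preserved by $\Tot$. Finally, $\tau_{\geq2j}E^k=E^k$ for
$j\leq0$.

(2) Both filtrations are complete. The spectra $\Phi(M)$ and
$\Phi(M\otimes_\Theta E^k)$ are even, so the map on $\gr^n$ is the $2n$-fold shift
of
\[\pi_{2n}\Phi(M)\to\Tot\,\pi_{2n}\Phi(M\otimes_\Theta E^\bullet).\]
As $\Phi$ is exact and preserves evenness, Lemma \ref{descent} applies to
$h=\pi_{2n}\Phi$. So this map is an equivalence.

(3) By Lemmas \ref{parity} and \ref{lemE},
\[M\otimes_\Theta\tau_{\geq2j+2}E^\bullet\to M\otimes_\Theta\tau_{\geq2j}E^\bullet
\to\overline M\otimes_\bz\pi_{2j}E^\bullet[2j]\]
is a cofiber sequence of even modules. It therefore remains a cofiber sequence
after applying $\Phi^*$. We obtain
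\begin{align*}
\gr^j_\cZ G^{*,*}(M)
&\simeq\Tot\,\Phi^*\big(\overline M\otimes_\bz\pi_{2j}E^\bullet[2j]\big)\\
&\simeq\Tot\big(\Phi^{*-j}(\overline M)\otimes_\bz\pi_{2j}E^\bullet\big)[2j]\\
&\simeq\Phi^{*-j}(\overline M)\otimes^L_\bz\bz/j\,[2j-\epsilon_j].
\end{align*}
For the second line, note that if $P$ is free of finite rank, then the natural map
$\Phi(\overline M)\otimes_\bz P\to\Phi(\overline M\otimes_\bz P)$ is an equivalence
and $-\otimes_\bz P$ commutes with truncation. The third line is Proposition
\ref{coeff}. For $j=0$ the cosimplicial group $\pi_0E^\bullet=\bz$ is constant, and
the first line is the map induced by $v$.
\end{proof}

\subsection{The bifiltration for global rings}\label{secglobal}

\begin{proof}[Proof of Theorem \ref{main}]
For each prime $p$, consider the multiplicative bifiltration
\[G_p^{*,*}:=\Tot\,G^{*,*}\big(THH(S_p^\bullet,\bz_p)\big),\]
where $S_p^\bullet$ is the cosimplicial ring of Section \ref{secBMS}. By
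(\ref{bc}) and (\ref{even}), Proposition \ref{local} applies to each
$THH(S_p^k,\bz_p)$. The functor $-\otimes^L_\bz\bz/j$ commutes with limits. So
(\ref{defBMS}) gives
\begin{align}
G_p^{0,*}&\simeq\Fil^*_{BMS}T?(A^\wedge_p,\bz_p),\label{p0}\\
\gr^j_\cZ G_p^{*,*}&\simeq\Fil^{*-j}_{BMS}H?(A^\wedge_p,\bz_p)
\otimes^L_\bz\bz/j\,[2j-\epsilon_j].\label{pj}
\end{align}
We define $\cZ^*F^*T?(A)$ as the fiber product of multiplicative bifiltrations
\[\xymatrix{
\cZ^*F^*T?(A)\ar[r]\ar[d]&\iota\,\Fil^*H?(A)\ar[d]\\
\prod_pG_p^{*,*}\ar[r]^-{v}&\iota\prod_p\Fil^*_{BMS}H?(A^\wedge_p,\bz_p).}\]
It is functorial, bicomplete and
$(\bn^{\mathrm{op}}\times\bz^{\mathrm{op}})$-indexed, and $\bt$-equivariant in the
case of $THH$, because the rest of the diagram is. By (\ref{p0}) and the
description of $v\circ u$, evaluating at $j=0$ gives the square of Definition
\ref{defF}. Thus $\cZ^0F^*T?(A)\simeq F^*T?(A)$ as multiplicative filtrations, and
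the bifiltration is biexhaustive by Proposition \ref{exhaustive}.

Now apply $\gr^j_\cZ$ to the square. For $j=0$ the lower map becomes an
equivalence, hence so does the upper map. This is (\ref{maineq}) for $j=0$. For
$j\geq1$ the right column becomes zero. Then (\ref{pj}) and Proposition
\ref{compare} give
\begin{align*}
\gr^j_\cZ F^*T?(A)
&\simeq\prod_p\big(\Fil^{*-j}H?(A)\otimes^L_\bz\bz/j\big)^\wedge_p[2j-1]\\
&\simeq\Fil^{*-j}H?(A)\otimes^L_\bz\bz/j\,[2j-1].
\end{align*}
This proves (\ref{maineq}). In view of (\ref{grH}), applying $\gr^n$ yields the
formulas for $THH$, $TP$ and $TC^-$.

Every step above is natural with respect to the lax symmetric monoidal
transformation $(-)^{h\bt}\to(-)^{t\bt}$. We therefore have a multiplicative map
$\cZ^*F^*TC^-(A)\to\cZ^*F^*TP(A)$, which on $\gr^j_\cZ\gr^n_F$ is the map
$L\widehat\Omega^{\geq n-j}_{A/\bz}\to L\widehat\Omega_{A/\bz}$ tensored with
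$\bz/j\,[2n-\epsilon_j]$. Taking the cofiber gives the formula for
$\Sigma^2TC^+$.
\end{proof}

\begin{rem}
The filtrations $\cZ^*\gr^n_F$ are filtrations of $H\bz$-modules, as the
application to Zeta-values requires. Indeed, on $\gr^0$ the right vertical map of
Definition \ref{defF} is a map of $\Einf$-$\bz$-algebras. So is the lower map,
which is a limit of maps of discrete rings. Hence $\gr^0_FT?(A)$ is an
$\Einf$-$\bz$-algebra, compatibly with $TC^-\to TP$. By multiplicativity,
$\cZ^*\gr^n_FT?(A)$ is a filtered module over it.
\end{rem}

\end{document}
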